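# A short proof of the Oka principle and the embedding theorems for directed holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Alarcón and Forstnerič on holomorphic curves directed by a cone: the Oka principle, desingularization, and the existence of proper embeddings. One approximation lemma handles both periods and properness, and double points are removed within a linear family. One hypothesis of the proper embedding theorem turns out to be unnecessary.

## 1. Results

Let $A\subset\mathbb C^n$, $n\ge3$, be a closed conical subvariety, contained in no hyperplane, such that $A_*=A\setminus\{0\}$ is smooth and connected. Let $M$ be a connected open Riemann surface with a nowhere vanishing holomorphic $1$-form $\theta$.

A holomorphic map $F$ to $\mathbb C^n$ is an *$A$-immersion* if $f=dF/\theta$ takes values in $A_*$. It is an *$A$-embedding* if it is also injective. It is *nondegenerate* if the tangent spaces $T_{f(x)}A$ together span $\mathbb C^n$. A compact set $X\subset M$ is *Runge* if $M\setminus X$ has no relatively compact component.

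**Theorem A.** *Suppose that $A_*$ is an Oka manifold. Let $F^0$ be an $A$-immersion on a neighbourhood of a compact Runge set $K_0\subset M$, possibly empty.*

1. *$F^0$ is a $C^1(K_0)$-limit of $A$-embeddings $F:M\to\mathbb C^n$. If $f^0:M\to A_*$ is any continuous map equal to $dF^0/\theta$ near $K_0$, then $dF/\theta$ can be chosen homotopic to $f^0$.*
2. *If $A\cap\{z_1=1\}$ and $A\cap\{z_2=1\}$ are Oka, then in addition $(F_1,F_2):M\to\mathbb C^2$ can be chosen proper.*

**Theorem B.** *Let $K$ be a compact connected bordered Riemann surface, realized as a smoothly bounded domain in a Riemann surface. Consider $A$-immersions that are $C^1$ on $K$ and holomorphic inside. No Oka hypothesis is made.*

1. *Each of them is a $C^1(K)$-limit of nondegenerate $A$-embeddings of $K$ that are holomorphic near $K$.*
2. *The nondegenerate ones form a complex Banach manifold.*

Theorem A contains Theorems 2.5, 2.6 and 8.1 and Corollary 2.7 of Alarcón and Forstnerič [AF]. Theorem B contains their Theorems 2.3 and 2.4. Their Mergelyan-type Theorems 7.2 and 7.7, on which their proof of Theorem 8.1 rests, are neither used nor reproved here.

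### Previous proofs

The proofs in [AF] use period-dominating compositions of flows, convex integration, and an induction with critical and noncritical cases. See [AC] and [AFL2, Chapter 3] for later developments of this scheme.

The shortest route I know to the Oka principle corrects the periods by a scalar multiplier. This method is due to Gunning and Narasimhan [GN] and Kusunoki and Sainouchi [KS], and for vector-valued forms to Alarcón, Forstnerič and López [AFL1].

The constructions of proper curves follow Alarcón and López [AL] and rely on an approximation theorem with one component held fixed. For null curves in $\mathbb C^3$, the recent paper [AF2] replaces that theorem by the López–Ros deformation [LR] together with convex integration. Homotopies to proper embeddings were obtained by Vrhovnik [V].

### What is new

- **One approximation lemma.** We change $f$ discontinuously on a few short arcs and pass to holomorphic maps by dominated convergence (Lemma 3). This needs Mergelyan's theorem only for scalar functions. No convex integration lemma or Morse theory is used.
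- **Linear desingularization.** The exact forms $u\,dF$ make up a vector space, and this space already suffices to remove double points (Lemma 6). It replaces the nonlinear families of [AF, §6], their error estimates and their composition.
- **Properness from Liouville's theorem.** We need one integral to be large, rather than prescribed, and one component to be nearly fixed, rather than fixed (Lemma 8). This eliminates the fixed-component theorem. Handles need no separate treatment.
- **A weaker hypothesis.** In [AF, Theorem 8.1] and [AC, Theorem 1.3], the projections $z_k:A\to\mathbb C$ must also have local holomorphic sections at $0$ avoiding the origin. Theorem A does not require this.

Several ingredients are borrowed, and are proved here in full. Lemmas 2 and 4 are a condensed form of the multiplier method. Lemma 5 and Theorem B(2) follow the ideas of [AF, §5]. The use of a submersive family in Lemma 6 is Abraham's [Ab], as in [AF]. The subdivision of the boundary in Lemma 9 comes from [AL].

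## 2. Quoted results and conventions

Besides textbook facts, we use the following results. None of them concerns periods or directed curves, and all are also used in [AF].

**(Q1) Mergelyan–Bishop theorem** [B]. If $X\subset M$ is compact and Runge, every continuous function on $X$ that is holomorphic in the interior is a uniform limit of functions in $\mathcal O(M)$.

**(Q2) Oka principle** [F3, Theorem 5.4.4]. A continuous map from $M$ to an Oka manifold, holomorphic near a compact Runge set, is a uniform limit on that set of holomorphic maps on $M$ homotopic to it.

**(Q3) Oka principle for sections** [F1, Theorem 2.1]. Let $Z\to S$ be a holomorphic map of a reduced complex space onto a connected Stein manifold. Suppose that outside a closed subvariety $S_0\subset S$ it is a holomorphic fibre bundle whose fibre is a Stein Oka manifold. Then every continuous section that is holomorphic near $S_0$ agrees on $S_0$ with a global holomorphic section. (The cited theorem requires ellipticity, and Stein Oka manifolds are elliptic [G, 3.2.A].)

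**(Q4) Mapping spaces** [DF, Theorem 5.1], [F2, Theorem 1.1]. For $K$ as in Theorem B, let $\mathcal A(K,A_*)$ be the space of continuous maps $K\to A_*$ that are holomorphic inside. Maps holomorphic near $K$ are dense in it. It is a complex Banach manifold, whose tangent space at $f$ consists of the sections of $f^*TA_*$ of the same class. We use this only for Theorem B.

A map to $\mathbb C^n$ is *full* if its values span $\mathbb C^n$. Fullness survives small perturbations. By the identity theorem, a full holomorphic map on a connected surface is full on every arc.

A *polyhedron* is a finite subcomplex of a smooth triangulation of $M$. Nested polyhedra are taken in a common triangulation. An edge of a polyhedron is *free* if it lies in none of its triangles. A *primitive* of a $1$-form on a polyhedron $X$ is a continuous map whose increment along each piecewise smooth path in $X$ equals the integral of the form.

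A *pair on $X$* is a couple $(f,F)$, where $f:M\to A_*$ is full and holomorphic on all of $M$, and $F$ is a primitive of $f\theta$ on $X$. If $L$ deformation retracts onto $X$, a pair on $X$ extends uniquely to a pair on $L$.

We say that $(f,F)$ is *approximated on $Y$* by pairs with some property if, for each $\varepsilon>0$, there is such a pair $(\tilde f,\tilde F)$ for which:

- $|\tilde F-F|<\varepsilon$ on $Y$;
- $f$ is joined to $\tilde f$ by a homotopy of maps $M\to A_*$ that stay within $\varepsilon$ of $f$ on $Y$.

Successive approximations in this sense can be combined.

## 3. Periods

**Lemma 1.** *Let $X\subset L$ be Runge polyhedra. Then $L$ deformation retracts onto a Runge subcomplex $X'\supset X$ that contains all vertices of $L$ and has no triangles outside $X$.*

*Proof.* Suppose a triangle of $L$ is not in $X$. Join it to $M\setminus L$ by a path avoiding $X$ and the vertices. This path leaves $L$ from a triangle $T\not\subset X$ through an edge $e\not\subset X$. Deleting the interiors of $T$ and $e$ is an elementary collapse. It only enlarges an existing component of the complement, so the result is Runge. Repeat. ∎

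When $X=\emptyset$, we call the graph $X'$ a *spine* of $L$.

**Lemma 2.** *Let $\Gamma\subset M$ be a Runge graph with oriented edges $e_1,\dots,e_m$. Let $h:\Gamma\to\mathbb C^n$ be bounded and measurable. Suppose each edge contains an arc on which $h$ is continuous and full.*

(a) *The linear map $u\mapsto\big(\int_{e_i}uh\theta\big)_i$ sends $\mathcal O(M)$ onto $(\mathbb C^n)^m$.*

(b) *If $h^\nu\to h$ in $L^1(\Gamma)$, there are $u_\nu\in\mathcal O(M)$, tending to $0$ locally uniformly on $M$, such that*
$$\int_{e_i}e^{u_\nu}h^\nu\theta=\int_{e_i}h\theta\qquad\text{for all $i$ and all large $\nu$.}$$

*Proof.* (a) Let $\lambda_i$ be linear forms on $\mathbb C^n$ with $\sum_i\int_{e_i}u\,\lambda_i(h)\theta=0$ for all $u\in\mathcal O(M)$. By (Q1), this holds for all $u\in C(\Gamma)$. Taking $u$ supported in the given arc of $e_i$ shows that $\lambda_i(h)=0$ there. Hence $\lambda_i=0$.

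(b) Choose a finite-dimensional subspace $U\subset\mathcal O(M)$ on which the map in (a) is an isomorphism. The holomorphic maps $P^\nu(u)=(\int_{e_i}e^uh^\nu\theta)_i$ converge locally uniformly on $U$ to $P(u)=(\int_{e_i}e^uh\theta)_i$, and $dP_0$ is invertible. By the inverse function theorem, $P^\nu(u)=P(0)$ has solutions $u_\nu\to0$. ∎

A *spray over $f$* is a holomorphic map $s:M\times\mathbb C\to A_*$ with $s(\cdot,0)=f$. No domination property is required. The *scalar spray* is $s(x,t)=e^tf(x)$.

**Lemma 3 (surgery on arcs).** *Let $s$ be a spray over a full map $f$, and let $X$ be a Runge polyhedron with at least one edge. Let $\delta_j$ be finitely many disjoint open arcs in free edges of $X$, whose closures together cover no edge. Given $t_j\in\mathbb C$, put*
$$h=s(\cdot,t_j)\ \text{ on }\delta_j,\qquad h=f\ \text{ on }Y=X\setminus\textstyle\bigcup_j\delta_j .$$
*Suppose $h\theta$ has a primitive $H$ on $X$. Then there are pairs $(f^\nu,F^\nu)$ on $X$ such that:*

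(i) *$F^\nu\to H$ uniformly on $X$;*

(ii) *$f$ is joined to $f^\nu$ by homotopies of maps $M\to A_*$ that converge to $f$ uniformly on $Y$;*

(iii) *if $s_k(x,t)\equiv f_k(x)$ for some $k$, then $f^\nu_k\to f_k$ locally uniformly on $M$.*

*Proof.* Let $v=t_j$ on $\delta_j$ and $v=0$ on $Y$. This step function is a bounded pointwise limit of continuous functions vanishing on $Y$, and $Y$ contains the interior of $X$. By (Q1), there are $v_\nu\in\mathcal O(M)$ converging to $v$ boundedly and pointwise on $X$, and uniformly on $Y$. The maps $h^\nu(x)=s(x,v_\nu(x))$ converge to $h$ in the same way.

Apply Lemma 2(b) on a spine of $X$, and put $f^\nu=e^{u_\nu}h^\nu$. For large $\nu$ this map is full, being close to $f$ on $Y$. The closed form $f^\nu\theta$ has the same integrals as $h\theta$ over the edges of the spine. It therefore has a primitive $F^\nu$ on $X$ that equals $H$ at the vertices.

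Dominated convergence gives (i). The homotopy $e^{ru_\nu(x)}s(x,rv_\nu(x))$, $0\le r\le1$, gives (ii). In case (iii), $f^\nu_k=e^{u_\nu}f_k$. ∎

**Lemma 4 (extension).** *If $X\subset L$ are Runge polyhedra, every pair $(f,F)$ on $X$ is approximated on $X$ by pairs on $L$.*

*Proof.* Take $X'$ from Lemma 1, and set $F=0$ at its vertices outside $X$. Each edge $e$ of $X'$ not in $X$ is free. Let it run from $p$ to $q$.

A hyperplane through $0$ contains $f(x)$ for only finitely many $x\in e$. We can thus choose $n+1$ interior points of $e$ such that any $n$ of the corresponding values of $f$ form a basis. For short arcs $\delta_0,\dots,\delta_n$ around these points, any $n$ of the vectors $I_j=\int_{\delta_j}f\theta$ also form a basis. Hence the solutions $w\in\mathbb C^{n+1}$ of
$$\int_ef\theta+\sum_{j=0}^n(w_j-1)I_j=F(q)-F(p)$$
form a line on which no coordinate is constant. Choose a solution with all $w_j\ne0$, and write $w_j=e^{t_j}$.

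Multiply $f$ by $w_j$ on $\delta_j$, and do the same on every such edge. The resulting form has a primitive on $X'$ extending $F$. Apply Lemma 3 on $X'$ with the scalar spray, and extend the resulting pairs to $L$. ∎

## 4. General position

**Lemma 5 (fullness).** *Let $K\subset M$ be a compact connected smoothly bounded domain. Every $A$-immersion $F$ that is $C^1$ on $K$ and holomorphic inside is a $C^1(K)$-limit of such immersions with full derivative.*

*Proof.* Suppose $f=dF/\theta$ is not full. It suffices to enlarge the span of $f(K)$ by an arbitrarily small perturbation with vanishing periods. Let $f(x_1),\dots,f(x_r)$ be a basis of this span, and let $\lambda\ne0$ be a linear form vanishing on it.

Let $a$ be the value of $f$ at an interior point. The function $\lambda|_{A_*}$ is not identically zero near $a$. By Cartan's Theorem A for the tangent sheaf of $A$, there is a holomorphic vector field $V$ on $A_*$ with any prescribed value at $a$. Choose $V(a)$ so that the lowest-order Taylor term of $\lambda|_{A_*}$ at $a$ does not vanish on it. The local flow $\phi_t$ of $V$ then satisfies $\lambda(\phi_t(a))\not\equiv0$. So, for some $d\geq 1$,
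$$\lambda\big(\phi_t(f(x))\big)=t^d\,b(x,t),\qquad b(\cdot,0)\not\equiv0,$$
with $b$ holomorphic. Fix a disc in $K$ on which $b(\cdot,t)$ has no zeros for all small $t$.

Let $g\in\mathcal O(M)$ be nonzero, small on $K$, and zero at $x_1,\dots,x_r$. Put $f^g(x)=\phi_{g(x)}(f(x))$. Then $f^g(x_i)=f(x_i)$, while $\lambda\circ f^g\not\equiv0$ on the disc. Thus $f^g$ has a larger span than $f$.

Let $g$ range over a vector space of functions vanishing at the $x_i$, of finite dimension greater than $\dim H^1(K,\mathbb C^n)$. The period map $g\mapsto[f^g\theta]\in H^1(K,\mathbb C^n)$ is holomorphic near $0$ and vanishes at $0$. For dimension reasons this zero is not isolated, which gives the required perturbations. ∎

**Lemma 6 (embedding).** *Let $L\subset M$ be a compact connected smoothly bounded Runge domain. Let $F$ be a holomorphic immersion near $L$ with $dF/\theta$ full on $L$. Then there are $g\in\mathcal O(M)$, arbitrarily small on $L$, such that $e^g\,dF$ has an injective primitive on $L$.*

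*Proof.* Let $E$ be the vector space of all $u\in\mathcal O(M)$ for which $u\,dF$ is exact on $L$. For $u\in E$, let $G_u$ be the primitive on a fixed collar neighbourhood of $L$ that vanishes at a base point.

For distinct $p,q\in L$, the linear map
$$E\to\mathbb C^n,\qquad u\mapsto G_u(q)-G_u(p),\tag{1}$$
is onto. Indeed, take a spine of $L$ having $p$ and $q$ among its vertices. Assign any vector to $q$ and $0$ to the other vertices. By Lemma 2(a), we can make the integral of $u\,dF$ over each edge equal to the difference of the values assigned to its ends.

Since $F$ is an immersion, the diagonal has an open neighbourhood $N\subset L\times L$ such that every map $C^1$-close to $F$ separates $p$ from $q$ whenever $(p,q)\in N$ and $p\neq q$. By compactness, there is a finite-dimensional subspace $E_0\subset E$ on which (1) is onto for all $(p,q)$ in an open neighbourhood $W$ of $(L\times L)\setminus N$. Consequently
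$$\{(u,p,q)\in E_0\times W:\ (F+G_u)(p)=(F+G_u)(q)\}$$
is a complex manifold of dimension $\dim E_0+2-n<\dim E_0$. Its projection to $E_0$ has measure zero. So $F+G_u$, whose differential is $(1+u)\,dF$, embeds $L$ for some arbitrarily small $u\in E_0$.

By (Q1), choose $g_\nu\in\mathcal O(M)$ converging to $\log(1+u)$ on $L$. By Lemma 2(b) on a spine of $L$, we can add corrections tending to $0$ that make $e^{g_\nu}dF$ exact on $L$. The normalized primitives converge to $F+G_u$ in $C^1(L)$, so they are eventually injective. ∎

## 5. Properness

This section is needed only for Theorem A(2). Assume that $A\cap\{z_k=1\}$ is Oka for $k=1,2$. Fix a continuous function $\tau:M\to\mathbb R$, and write $\mu(F)=\max(|F_1|,|F_2|)$.

**Lemma 7.** *Every full holomorphic map $f:M\to A_*$ has a spray $s$ with $s_1\equiv f_1$ and $\partial_ts_2\not\equiv0$. The same holds with the indices exchanged.*

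For the null quadric $\sum z_j^2=0$, one can simply rotate $f$ through the complex angle $t$ in the $(z_2,z_3)$-plane. This is the López–Ros deformation.

*Proof.* Choose a coordinate disc $\Delta$ on which $f_1$ has no zeros, and points $x_0,x_1\in\Delta$ at which $f_2/f_1$ takes different values. Put
$$S=M\times\mathbb C,\qquad S_0=\{tf_1(x)=0\}\cup\{(x_0,1)\},$$
$$Z=\{(x,t,a)\in S\times A_*:\ a_1=f_1(x)\}.$$
Over $S\setminus S_0$, division by $f_1$ identifies $Z$ with the trivial bundle whose fibre is the Stein Oka manifold $A\cap\{z_1=1\}$.

Let $\chi:S\to[0,1]$ be continuous, compactly supported in $\Delta\times\mathbb C^*$, and equal to $1$ near $(x_0,1)$. Define a continuous section by $a(x,t)=f(x)$ for $x\notin\Delta$, and
$$a(x,t)=\frac{f_1(x)}{f_1(y)}\,f(y),\qquad y=(1-\chi)x+\chi x_1,\qquad\text{for }x\in\Delta .$$
It is holomorphic near $S_0$. By (Q3), a holomorphic section $s$ agrees with it on $S_0$. Then $s(\cdot,0)=f$, $s_1\equiv f_1$, and $s_2(x_0,1)\ne s_2(x_0,0)$. ∎

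A *cross-cut* of a bordered surface $L$ is a piecewise smooth arc that meets $bL$ exactly at its ends, transversally.

**Lemma 8.** *Let $(f,F)$ be a pair on a compact connected smoothly bounded Runge domain $L$. Let a cross-cut $\sigma$ divide $L$ into compact pieces $L'$ and $L''$ with $L'\cap L''=\sigma$. Suppose that, for some $k\in\{1,2\}$, we have $|F_k|>\tau$ on $\sigma$. Then $(f,F)$ is approximated on $L'$ by pairs $(\tilde f,\tilde F)$ on $L$ with $\mu(\tilde F)>\tau$ on $L''$.*

*Proof.* Say $k=1$. Let $Q\subset L''$ be a closed strip along $\sigma$, so thin that $|F_1|>\tau$ on $Q$. Put $D=\overline{L''\setminus Q}$, and let $\gamma$ be an arc in the interior of $L$ crossing $Q$ from $L'$ to $D$. The complement in $L$ of
$$X=L'\cup\gamma\cup D$$
consists of two half-strips, each reaching $bL$. Hence $X$ is Runge and is a deformation retract of $L$.

Take $s$ from Lemma 7. By the identity theorem, $\partial_ts_2\not\equiv0$ on $\gamma\times\mathbb C$. So for a suitable short open arc $\delta\subset\gamma$, the entire map
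$$c(t)=\int_\delta\big(s(\cdot,t)-f\big)\theta$$
has nonconstant second component. By Liouville's theorem, we can fix $t$ with $|F_2+c_2(t)|>\tau$ on $D$.

Replace $f$ by $s(\cdot,t)$ on $\delta$. The resulting form has a primitive on $X$ equal to $F$ on $L'$ and to $F+c(t)$ on $D$. Lemma 3 gives pairs $(f^\nu,F^\nu)$ on $X$, hence on $L$, approximating $(f,F)$ on $L'$.

For large $\nu$, part (i) gives $|F^\nu_2|>\tau$ on $D$. By part (iii) and integration, $F^\nu_1\to F_1$ uniformly on $L$. Hence $|F^\nu_1|>\tau$ on $Q$ for large $\nu$. ∎

Call a compact connected smoothly bounded Runge domain $K$ *canonical* if each component of $M\setminus K$ is bounded by exactly one component of $bK$. Such domains exhaust $M$ [AS, Chapter I]. Indeed, if two boundary curves bound the same complementary component, adding a band that joins them in this component reduces the number of boundary curves and keeps the domain Runge.

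**Lemma 9.** *Let $K\subset\operatorname{int}L$ be canonical domains. Every pair $(f,F)$ on $K$ with $\mu(F)>\tau$ on $K$ is approximated on $K$ by pairs $(\tilde f,\tilde F)$ on $L$ with $\mu(\tilde F)>\tau$ on $L$.*

*Proof.* Divide each component of $bK$ into at least three closed arcs $\alpha$, so that $|F_{k(\alpha)}|>\tau$ on $\alpha$ for some $k(\alpha)\in\{1,2\}$. Choose the division points away from the isolated zeros of $f_1f_2$.

Each component of $L\setminus\operatorname{int}K$ has exactly one boundary curve in $bK$ and at least one in $bL$. It is therefore diffeomorphic to an annulus with handles and holes added inside one small disc. Draw disjoint radial arcs $\gamma_p$, missing that disc, from the division points $p$ to $bL$. If $\alpha$ has ends $p$ and $q$, the cross-cut
$$\sigma_\alpha=\gamma_p\cup\alpha\cup\gamma_q$$
cuts off a piece $L_\alpha$ of $L$. These pieces have disjoint interiors and cover $L\setminus\operatorname{int}K$. The polyhedron $X=K\cup\bigcup_p\gamma_p$ is Runge, and $F$ extends to it as a primitive.

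We first arrange that $|F_{k(\alpha)}|>\tau$ on all of $\sigma_\alpha$. Parametrize $\gamma_p$ regularly by $[0,1]$, starting at $p$, and let $a=(F\circ\gamma_p)'(0)$. Then $a_1a_2\ne0$. Any two closed half-circles of the unit circle meet, so there is $\omega$ with $|\omega|=1$ and $\operatorname{Re}\big(\omega a_k\overline{F_k(p)}\big)\ge0$ for $k=1,2$. Thus
$$|F_k(p)+r\omega a_k|\ge|F_k(p)|\qquad(r\ge0,\ k=1,2).\tag{2}$$

Fix $T>0$ so large that $|F_k+T\omega a_k|>\tau$ on $\gamma_p$ for $k=1,2$. Multiply $f$ by the constant $T\omega/\varepsilon$ on $\gamma_p((0,\varepsilon))$, and do this for every $p$. The new primitive $H$ on $X$ equals $F$ on $K$, and
$$H(\gamma_p(r))=\begin{cases}F(p)+(r/\varepsilon)\,T\omega a+O(\varepsilon),&0\le r\le\varepsilon,\\[2pt] F(\gamma_p(r))+T\omega a+O(\varepsilon),&\varepsilon\le r\le1.\end{cases}$$
For small $\varepsilon$, inequality (2) and the choice of $T$ give $|H_k|>\tau$ on $\gamma_p$ whenever $|F_k(p)|>\tau(p)$. So $|H_{k(\alpha)}|>\tau$ on every $\sigma_\alpha$. Lemma 3 with the scalar spray, followed by Lemma 4, gives pairs on $L$ that satisfy these same inequalities and approximate $(f,F)$ on $K$.

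Now apply Lemma 8 to each $\sigma_\alpha$ in turn, with $L''=L_\alpha$. Each application achieves $\mu>\tau$ on $L_\alpha$. It changes the pair arbitrarily little on $K$ and on the other closed pieces, so it preserves the strict inequalities already obtained there. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

*The first pair.* If no $f^0$ is given, extend $dF^0/\theta$ continuously to $M$ from a polyhedral Runge neighbourhood of $K_0$. This is possible because $A_*$ is connected: along an exhaustion, extend over the edges in Lemma 1 and compose with the retraction. If $K_0=\emptyset$, deform $f^0$ to be constant on a disc, and take $K_0$ to be its centre and $F^0$ a local primitive of $f^0\theta$.

Choose a compact smoothly bounded Runge neighbourhood $K$ of $K_0$ near which $f^0\theta=dF^0$. Apply Lemma 5 on each component of a slightly larger set. The perturbed derivative is close to $f^0$, so it extends to a map $M\to A_*$ homotopic to $f^0$. We may therefore assume that $f^0$ is full on each component of $K$.

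By (Q2), there are holomorphic maps $h^\nu:M\to A_*$, homotopic to $f^0$, that converge to $f^0$ uniformly on $K$. Lemma 2(b) on a spine of $K$ gives maps $e^{u_\nu}h^\nu$ in the same homotopy class, with primitives on $K$ equal to $F^0$ at the vertices. For large $\nu$ we obtain a pair on $K$ whose primitive is as $C^1$-close to $F^0$ as we wish.

*The induction.* Exhaust $M$ by canonical domains $K_1\Subset K_2\Subset\cdots$ with $K\subset\operatorname{int}K_1$. Choose a continuous exhaustion function $\tau$ that is negative on $K_1$.

Lemmas 4 and 6 give a pair $(f^1,F^1)$ on $K_1$, approximating the first pair on $K$, with $F^1$ injective. Trivially $\mu(F^1)>\tau$ on $K_1$.

Given $(f^j,F^j)$, approximate it on $K_j$ by a pair on $K_{j+1}$, using Lemma 4 for part 1 and Lemma 9 for part 2. Then make the primitive injective by Lemma 6; the required homotopy is multiplication by $e^{rg}$, $0\le r\le 1$. This gives $(f^{j+1},F^{j+1})$ on $K_{j+1}$. In part 2 it satisfies $\mu(F^{j+1})>\tau$ there.

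*The limit.* Being an injective immersion on $K_j$ is a $C^1(K_j)$-open condition, and so is the inequality $\mu>\tau$ on $K_j$. Choose the successive errors summable and small enough that these conditions pass to the limit for every $j$.

Then $F=\lim F^j$ is an injective holomorphic immersion of $M$, as $C^1(K_0)$-close to $F^0$ as we wish. It is directed by $A$ because $A$ is closed. The successive homotopies, run one after another, converge locally uniformly to $dF/\theta$, so they join $f^0$ to $dF/\theta$ in $A_*$. In part 2 we have $\mu(F)>\tau$ on $M$, so $(F_1,F_2)$ is proper. ∎

### Proof of Theorem B

Let $M$ be an open collar neighbourhood of $K$, so that $K$ is Runge in $M$. Let $\Gamma$, with edges $e_i$, be a spine of a slightly smaller copy of $K$ inside $\operatorname{int}K$.

1. By Lemma 5, we may assume that $f=dF/\theta$ is full. By (Q4), choose maps $h^\nu$ to $A_*$, holomorphic near $K$, converging to $f$ on $K$. Lemma 2(b) on $\Gamma$ makes $e^{u_\nu}h^\nu\theta$ exact near $K$, with primitives converging to $F$ in $C^1(K)$. Now apply Lemma 6. The resulting embeddings have full derivative. They are nondegenerate because $z\in T_zA$ for all $z\in A_*$.

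2. Nondegeneracy is an open condition on $f\in\mathcal A(K,A_*)$. At a nondegenerate $f$, the map $f\mapsto(\int_{e_i}f\theta)_i$ is a submersion. To see this, suppose $(\lambda_i)$ annihilates the image of its differential. Test on the tangent vectors $u\cdot(V\circ f)$, where $u\in\mathcal O(M)$ and $V$ is a holomorphic vector field on $A_*$. As in Lemma 2(a), we get $\lambda_i(V\circ f)=0$ on $e_i$, hence on $K$. So $\lambda_i$ vanishes on every $T_{f(x)}A$, and $\lambda_i=0$.

   Exactness of $f\theta$ is a linear condition on the edge integrals. The nondegenerate $f$ with $f\theta$ exact therefore form a complex submanifold of finite codimension. Integration identifies its product with $\mathbb C^n$ with the set of nondegenerate $A$-immersions. ∎

## 7. Two remarks

**Null curves without Oka theory.** Let $A=\{z_1^2+z_2^2+z_3^2=0\}$ and let $g\in\mathcal O(M)$ be nonconstant. The full map $(1-g^2,\ i(1+g^2),\ 2g)$ gives a pair on any closed disc, and rotations give the sprays of Lemma 7. Starting the induction from this pair proves that *every open Riemann surface embeds properly in $\mathbb C^3$ as a null curve*. Of the results quoted in Section 2, this argument uses only (Q1).

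**The omitted hypothesis is not automatic.** Consider the cone over the rational normal curve of degree $d\ge2$,
$$A=\{(a^d,\,b^d,\,a^{d-1}b,\dots,ab^{d-1}):a,b\in\mathbb C\}.$$
Here $A_*$ is homogeneous, and the sections $\{z_1=1\}$ and $\{z_2=1\}$ are copies of $\mathbb C$. So Theorem A(2) applies. However, $dz_1$ vanishes on $TA_*$ along $\{z_1=0\}$, so the local section required in [AF, Theorem 8.1] does not exist for these coordinates.
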